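\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\s}{\mathcal S}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\title{{\bf Non-stabilizability in the abelian sandpile model\\ by truncation of the toppling numbers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
{\bf Abstract:} Fey-den Boer and Redig proved that a stationary ergodic sandpile on $\Zd$ of density above $2d$ is not stabilizable, and that the infinite volume uniform measure on recurrent configurations, if canonical, is maximal stabilizable. We derive both theorems from one pointwise inequality for the toppling numbers cut off at a fixed level. The proofs use no random walk, ergodic theorem, auxiliary toppling dynamics or uniform integrability.
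\end{quote}

\section{Introduction}

The sandpile model of \cite{BTW,Dhar} appears to reach a critical state without any tuning. One proposed explanation is that this state sits at an ordinary phase transition, between configurations that can be stabilized in infinite volume and configurations that cannot. Meester and Quant \cite{MQ} turned this into a conjecture. Fey-den Boer and Redig \cite{FR} then proved two theorems in its direction: densities above $2d$ cannot be stabilized, and no independent stationary field of grains can be added to the critical state without destroying stabilizability.

Both theorems come down to the fact that stabilization cannot lower the density. This would be obvious if the number of topplings per site were integrable, but it is only known to be finite. Earlier proofs get around this in two ways.
\begin{itemize}
\item In \cite{FR}, and in Fey, Meester and Redig \cite[Lemma 2.10]{FMR}, the heights are summed along a simple random walk. One then proves and applies ergodicity of the scenery seen from the walk.
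\item The simplest proof we know is that of Levine, Murugan, Peres and Ugurcan \cite[Section 3]{LMPU}. It is written for the divisible sandpile and applies to the abelian one as well. One topples in parallel, checks that each step conserves the density, proves that the heights are uniformly integrable in time, and identifies the limit by the abelian property. Bou-Rabee, Peres and Sava-Huss \cite[Section 2]{BPS} follow this route for divisible sandpiles, with truncated initial masses and dominated convergence.
\end{itemize}

We work only with the final toppling numbers $m$, and replace them by $m\wedge k=\min(m,k)$. This field is bounded and stationary, so its Laplacian has mean zero. At a site where $m<k$, the cutoff changes the Laplacian in the favourable direction. These two observations are the whole proof (Lemma \ref{density}). We obtain only the inequality that the two theorems need, whereas \cite{FMR,LMPU} prove equality of the densities.

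The ingredients are old. The bound on the Laplacian of a minimum is a discrete form of Kato's inequality, and Fey, Levine and Peres \cite[Section 2]{FLP} use it to show that a minimum of stabilizing functions is stabilizing. Truncating a non-integrable stationary function is a standard device in ergodic theory. To our knowledge the two have not been combined to control the density of a sandpile.

Section 2 fixes the notation. Section 3 contains the inequality and the theorem on high densities, and Section 4 the theorem on maximal stabilizability. In Section 5 we shorten the remaining argument of \cite{FR} on the conjecture, which produces non-stabilizable measures of intermediate density.

\section{Basic definitions}

We follow the conventions of \cite{FR}, with $\N=\{0,1,2,\ldots\}$. A height configuration is a function $\eta:\Zd\to\{1,2,\ldots\}$, and it is \emph{stable} if $\eta\le 2d$ everywhere. The toppling matrix acts by
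\[
\Delta f(x)=\sum_{y:\,|y-x|=1}\bigl(f(x)-f(y)\bigr).
\]
A site $x$ with $\eta(x)>2d$ may topple, which turns $\eta$ into $\eta-\Delta\delta_x$. For finite $V\subset\Zd$, topple sites of $V$ until none of them can topple, and let $m_V^\eta(x)$ count the topplings at $x$. As is standard, this number is finite, independent of the order of the topplings, and non-decreasing in $V$. Put $m^\eta=\sup_V m_V^\eta$.

\begin{definition}
The configuration $\eta$ is \emph{stabilizable} if $m^\eta$ is finite everywhere. In that case we write
\[
\eta^\circ=\eta-\Delta m^\eta .
\]
The set of such $\eta$ is denoted by $\s$. A probability measure $\nu$ is \emph{stabilizable} if $\nu(\s)=1$.
\end{definition}

At each site, $\eta^\circ$ equals $\eta-\Delta m_V^\eta$ for all large $V$, so $1\le\eta^\circ\le 2d$. The map $\eta\mapsto m^\eta$ is measurable and commutes with translations. In particular $\s$ is translation invariant.

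In Section 4 we also need the least action principle \cite{FLP}. We include its usual proof.

\begin{lemma}\label{least}
If $w:\Zd\to\N$ satisfies $\eta-\Delta w\le 2d$, then $m^\eta\le w$.
\end{lemma}

\begin{proof}
Stabilize a finite volume, and suppose that $x$ is the first site to topple for the $(w(x)+1)$-th time. Just before it does so, $x$ has toppled $w(x)$ times and each neighbor $y$ at most $w(y)$ times. The height at $x$ is then at most $\eta(x)-\Delta w(x)\le 2d$, so $x$ cannot topple.
\end{proof}

Finally, a stable configuration on a finite set $V$ is \emph{recurrent} if every non-empty $W\subset V$ contains a site whose height exceeds its number of neighbors in $W$. The uniform measures on these configurations converge as $V\uparrow\Zd$ to a translation invariant measure $\mu$ \cite{AJ,JR}. As in \cite{FR}, we call $\mu$ the UMRC (uniform measure on recurrent configurations) and write $\rho_c=\mu(\eta(0))$ for its density.

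\section{Main conjecture and results}

The conjecture of \cite{MQ} concerns stationary ergodic measures of density $\rho$. It has three points:
\begin{enumerate}
\item if $\rho<\rho_c$, all of them are stabilizable;
\item if $\rho_c<\rho\le 2d$, some of them are not;
\item if $\rho>2d$, none of them is.
\end{enumerate}
Points 2 and 3 are proved in \cite{FR}, and point 1 is disproved there. We begin with point 3.

\begin{lemma}\label{density}
If $\eta$ has a translation invariant, stabilizable distribution, then $\E\,\eta(0)\le\E\,\eta^\circ(0)$.
\end{lemma}

\begin{proof}
Write $m=m^\eta$. For every $k\in\N$,
\begin{equation}\label{key}
\eta(0)\,\ind_{\{m(0)<k\}}\ \le\ \eta^\circ(0)+\Delta(m\wedge k)(0).
\end{equation}
Indeed, if $m(0)\ge k$, then $m\wedge k$ is maximal at $0$, so both terms on the right are non-negative. If $m(0)<k$, the cutoff leaves $m(0)$ unchanged and can only lower $m$ at the neighbors, so $\Delta(m\wedge k)(0)\ge\Delta m(0)=\eta(0)-\eta^\circ(0)$.

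The field $m\wedge k$ is bounded and stationary, so the last term of \eqref{key} has mean zero. Take expectations and let $k\to\infty$, using monotone convergence.
\end{proof}

\begin{theorem}\label{high}
Let $\nu$ be stationary and ergodic with $2d<\nu(\eta(0))\le\infty$. Then $\nu$-almost every configuration is not stabilizable.
\end{theorem}

\begin{proof}
By ergodicity, $\nu(\s)$ is $0$ or $1$. If it is $1$, Lemma \ref{density} gives $\nu(\eta(0))\le\nu(\eta^\circ(0))\le 2d$.
\end{proof}

\begin{remark}
In \cite[Section 6]{FR}, $\eta$ is called weakly stabilizable if $\eta-\Delta w$ is a stable configuration for some $w:\Zd\to\N$. By Lemma \ref{least} such an $\eta$ is stabilizable. Theorem \ref{high} therefore also contains the version of point 3 for that notion.
\end{remark}

\section{Adding to the stationary measure}

Let $\nu$ be a probability measure on $\N^{\Zd}$. We write $\mu\oplus\nu$ for the law of $\eta+\alpha$, where $\eta$ and $\alpha$ are independent with laws $\mu$ and $\nu$.

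For stable $\eta$ and $x\in V$, let $a_{x,V}\eta$ be the result of adding a grain at $x$ and stabilizing in $V$, with the heights outside $V$ left as they were. Put $a_x\eta=\lim_{V\uparrow\Zd}a_{x,V}\eta$ when this limit exists pointwise. Directly from the definitions,
\begin{equation}\label{ax}
a_x\eta=(\eta+\delta_x)^\circ\qquad\text{whenever }\eta+\delta_x\in\s .
\end{equation}

\begin{definition}[\cite{FR}]
The UMRC $\mu$ is \emph{canonical} if every $a_x$ is defined $\mu$-almost everywhere and preserves $\mu$. It is \emph{maximal stabilizable} if $\mu\oplus\nu$ fails to be stabilizable for every stationary ergodic $\nu$ of positive density.
\end{definition}

As in \cite{FR}, we show that the stabilization of $\eta+\alpha$ would again have law $\mu$. Lemma \ref{density} then replaces the martingale and the ergodic theory used there.

\begin{theorem}\label{maximal}
A canonical UMRC is maximal stabilizable. More generally, if $\mu$ is canonical, then $\mu\oplus\nu$ is not stabilizable for any translation invariant $\nu$ with $\nu(\alpha(0))>0$.
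\end{theorem}

\begin{proof}
Suppose that $\eta+\alpha$ is almost surely stabilizable. It suffices to show that $(\eta+\alpha)^\circ$ has law $\mu$, because Lemma \ref{density} then gives the contradiction $\rho_c+\nu(\alpha(0))\le\rho_c$.

By independence we may fix $\alpha$ such that $m=m^{\eta+\alpha}$ is finite for $\mu$-almost every $\eta$. List the grains of $\alpha$ as $x_1,x_2,\ldots$, with each site $x$ occurring $\alpha(x)$ times. (If the list is finite, keep the sequences below constant after it ends.) Put
\[
\alpha_n=\delta_{x_1}+\cdots+\delta_{x_n},\qquad \eta_n=a_{x_n}\cdots a_{x_1}\eta .
\]
Since $\mu$ is canonical, each $\eta_n$ is almost surely defined and has law $\mu$. We claim that
\begin{equation}\label{steps}
\eta_n=\eta+\alpha_n-\Delta u_n,\qquad 0=u_0\le u_1\le\cdots\le u_n\le m,
\end{equation}
with integer-valued $u_n$. If this holds for $n-1$, then
\[
\eta_{n-1}+\delta_{x_n}-\Delta(m-u_{n-1})=\eta+\alpha_n-\Delta m\le(\eta+\alpha)^\circ\le 2d .
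\]
By Lemma \ref{least}, $\eta_{n-1}+\delta_{x_n}$ is stabilizable with toppling numbers $v\le m-u_{n-1}$. By \eqref{ax}, the choice $u_n=u_{n-1}+v$ gives \eqref{steps} for $n$.

Thus $u_n\uparrow u\le m$, and $\eta_n\to\eta+\alpha-\Delta u$ pointwise. This limit is stable, so Lemma \ref{least} gives $u\ge m$. Hence $\eta_n\to(\eta+\alpha)^\circ$ almost surely, and the limit has law $\mu$.
\end{proof}

\begin{remark}
The proof applies to any translation invariant measure on stable configurations that is preserved by the $a_x$. Unlike the proof in \cite{FR}, it does not use ergodicity of $\mu$. For $d\ge2$ the measure $\mu$ is tail trivial \cite{JR}, hence mixing. For ergodic $\nu$ the measure $\mu\oplus\nu$ is then ergodic, and the conclusion improves to $(\mu\oplus\nu)(\s)=0$.
\end{remark}

\begin{remark}
The hypothesis of Theorem \ref{maximal} is the one made in \cite{FR}, and it can now be verified for every $d\ge2$. J\'arai and Redig \cite{JR} proved it for $d\ge3$. Their Section 4 derives it from almost sure finiteness of avalanches, which Bou-Rabee \cite[Theorem 1.1]{BR} recently established for $d=2$. None of our proofs relies on these results.
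\end{remark}

\section{Constructive example}

Point 2 is proved in \cite[Section 5]{FR}, with no assumption on $\mu$, by adding grains along random hyperplanes to a recurrent configuration and following the topplings in nested rectangles. We keep the hyperplanes, take a constant background, and inspect a single site. The resulting range of densities is known; compare \cite[Theorem 3.1]{FMR}.

\begin{theorem}
For every $\rho\in(d+1,2d+1]$ there is a stationary ergodic $\nu$ of density $\rho$ with $\nu(\s)=0$. Moreover $\rho_c\ge d+1$, so point 2 of the conjecture holds.
\end{theorem}

\begin{proof}
Let $\omega_i(t)$, for $1\le i\le d$ and $t\in\Z$, be independent Bernoulli variables with mean $(\rho-d-1)/d$. Let $\nu$ be the law of
\[
\eta(x)=d+1+\sum_{i=1}^d\omega_i(x_i).
\]
This field is stationary with density $\rho$. It is ergodic because translation by the unit vector $e_i$ shifts $\omega_i$ alone, and each of these shifts is ergodic. Almost surely, every $\omega_i$ equals $1$ at infinitely many negative integers. Fix such an $\omega$ and suppose that $\eta\in\s$.

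Let $Z$ be the set on which $m=m^\eta$ attains its minimum. Choose integers $b_i$ with $\omega_i(b_i)=1$ such that the orthant $Q=\{x: x_i\ge b_i\text{ for all }i\}$ meets $Z$. Take $x\in Z\cap Q$ with the least coordinate sum. For each $i$, either $x_i=b_i$ and $\omega_i(x_i)=1$, or $x-e_i\in Q\setminus Z$ and $m(x-e_i)\ge m(x)+1$. Since $m(y)\ge m(x)$ for all $y$,
\[
\eta^\circ(x)\ \ge\ d+1+\sum_{i=1}^d\bigl(\omega_i(x_i)+m(x-e_i)-m(x)\bigr)\ \ge\ 2d+1,
\]
which is impossible.

For the bound on $\rho_c$, note that $\mu$-almost every $\eta$ is recurrent on every cube $V$, since recurrence passes to subsets. We can therefore delete the sites of $V$ one by one, each time taking a site whose height exceeds its number of remaining neighbors. This shows that $\sum_{x\in V}\eta(x)$ is at least $|V|$ plus the number of edges inside $V$. Take expectations, divide by $|V|$, and let $V\uparrow\Zd$.
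\end{proof}

\end{document}
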